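# The Harris–Luck criterion at the quantum Hall transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider non-interacting electrons on a two-dimensional lattice, at a transition between two integer quantum Hall phases, in the presence of a weak aperiodic modulation. Luck's criterion predicts that the modulation leaves the transition unchanged if its wandering exponent is smaller than $1/2$. We prove this prediction, with the condition on the exponent imposed on all local observables of the medium.

The transition remains direct, the gap closes linearly, and the critical density of states is that of a Dirac cone. The Kubo conductivity matrix exists at the critical point. For a generic transition its antisymmetric part is exactly half-integer in units of $e^2/h$, and its symmetric part has determinant $(e^2/16\hbar)^2$.

The theorem covers quasi-periodic modulations of finite smoothness, discontinuous cut-and-project patterns and self-similar patterns. For a family of self-similar patterns we show that the critical states it constructs cease to exist from the exponent $1/2$ on. We also deduce that the universal conductivity of graphene is unaffected by a weak incommensurate potential with six-fold symmetry.

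## 1. Introduction

The plateaux of the integer quantum Hall effect are well understood. The Hall conductivity is a Chern number [2], and it stays quantized without periodicity as long as the Fermi level lies in a gap or among localized states [3]. Much less is known about what happens between two plateaux.

For periodic Hamiltonians the picture is clear. Generically the gap closes at a single conical intersection, and the Chern number jumps by one [4, 5]. The conductivity at such a point was computed in [6]. Rigorous derivations were given in [7, 8, 9] for the longitudinal part, and in [10] for the Hall part in the interacting Haldane model. Recently Fabbri, Marcelli and Giuliani [1] obtained the whole matrix for general periodic non-interacting systems. Their idea, which develops that of [10], is to subtract from the critical conductivity the average of the two adjacent plateau values. In this *symmetric difference* the short-distance contributions cancel, and the rest can be computed in a Dirac model.

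Without periodicity, the general theorems [11, 12] say that localization must fail somewhere between two plateaux. They do not say whether it fails at a single point, or what the system looks like there. For independent random potentials the Dirac point is expected to be unstable [6]. For quasicrystals, moiré patterns and self-similar media, the expected answer is Luck's extension [14] of the Harris criterion [13].

The heuristic argument is as follows; see [15] for a review. Suppose that the sum of the modulation over a region of area $R^2$ fluctuates like $R^{2\zeta}$, where $\zeta$ is the *wandering exponent*. At distance $m$ from a Dirac point the correlation length is $R\sim1/|m|$. The average of the modulation over this length fluctuates like $R^{-\gamma}$, with $\gamma=2(1-\zeta)$. This is negligible with respect to $|m|$ when

$$\gamma>1,\qquad\text{that is,}\qquad \zeta<\tfrac12. \tag{1.1}$$

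Numerical studies of quasi-periodic quantum Hall systems find transitions of the periodic kind, but also new kinds of transitions and extended critical phases [16, 17].

The closest rigorous results use fermionic renormalization group methods. They control the two-point function of quasi-periodic Weyl semimetals [18] and of incommensurate twisted bilayer graphene [19], and the energy correlations of the quasi-periodic Ising model [20]. They rely on a fast decay of the harmonics of the perturbation, which keeps them away from the threshold (1.1), and they do not treat transport. We know of no published proof of Luck's prediction for the quantum Hall transition, even for a smooth quasi-periodic potential.

Here we prove it in the whole range (1.1). Informally, our result is the following. Take a generic periodic transition, driven by a parameter $m$, and add any sufficiently weak modulation with $\zeta<1/2$. Then there are a critical value $m_c$ and a Fermi energy $\mu_c$ such that the gap at $\mu_c$ is comparable to $|m-m_c|$. On the two sides the conductivity takes the unperturbed values $\sigma^\pm$. At $m_c$, in units $e^2/\hbar=1$,

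$$\sigma=\frac{\sigma^++\sigma^-}{2}+\frac1{16}\,\frac{g}{\sqrt{\det g}}, \tag{1.2}$$

where $g$ is the quadratic form of a dressed Dirac cone. The numbers $m_c$, $\mu_c$ and the matrix $g$ depend on the medium. The antisymmetric part of $\sigma$ and the determinant of its symmetric part do not.

The proof has two ingredients. First, we show that the critical Hamiltonian is *congruent* to a periodic one: $W^\dagger HW$ is periodic for some invertible, non-unitary $W$. This takes the place of the Kato–Nagy reduction in [1], which needs Bloch bands. A congruence preserves the kernel of $H$, but not its spectrum, its time evolution or its current. It therefore gives access only to the leading behaviour at low energy, whereas the Hall conductivity receives contributions from all energies. The second ingredient, the symmetric difference of [1, 10], bridges this gap: it shows that the leading low-energy behaviour is all that one needs.

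**Outlook.** Our results are perturbative, and they say nothing about strong modulations. For $\zeta\ge1/2$ we exhibit media in which the critical states of the periodic model do not survive, but we do not identify the transition that replaces the Dirac point. Electron interactions, and aperiodic graphs such as the Penrose tiling, are also left open.

**Organization of the paper.** Section 2 states the assumptions, Theorem 2.3 and its two corollaries. Section 3 treats three classes of media and discusses the threshold. Section 4 proves the theorem. The corollaries are proved in Appendix A, and three technical statements in Appendix B.

## 2. The model and the main results

Let $\Lambda=\mathbb Ze_1+\mathbb Ze_2$ be a Bravais lattice, with the unit of length chosen so that $|e_i|\le1$. Let $\Lambda^*$ be the dual lattice and $\mathbb B=\mathbb R^2/\Lambda^*$. Each cell contains $M\ge2$ orbitals at fixed positions, and $X=(X_1,X_2)$ is the position operator on $\ell^2(\Lambda;\mathbb C^M)$.

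The medium is a probability space $(\Omega,\mathbb P)$ with a measure-preserving action $(\tau^x)_{x\in\Lambda}$. Given $M\times M$ matrix-valued functions $f_u$ on $\Omega$, the *covariant operator* $A=\sum_{u\in\Lambda}f_uS^u$ is the family

$$(A_\omega\psi)(x)=\sum_{u}f_u(\tau^x\omega)\,\psi(x+u),\qquad\omega\in\Omega .$$

If the $f_u$ are constant, we call $A$ *periodic* and identify it with its symbol $A(k)=\sum_uf_ue^{ik\cdot u}$. The Fermi energy is set to zero, the chemical potential being one of the parameters below.

**Assumption 1 (the periodic system).** $H^0(\nu)$ is a family of self-adjoint periodic operators, indexed by $\nu\in\mathbb R^{4N}$ with $|\nu|\le m_0$. There are a unit vector $\mathsf n\in\mathbb R^{4N}$ and distinct *Fermi points* $K_1,\dots,K_N\in\mathbb B$ with the following properties, where $d(k)=\min_a|k-K_a|$.

(a) The kernel of $H^0(K_a;0)$ is two-dimensional, with projection $P_a$. For $|m|\le m_0$ and $d(k)+|m|>0$,
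$$\|H^0(k;m\mathsf n)^{-1}\|\le \frac{C}{d(k)+|m|}. \tag{2.1}$$

(b) The map $\nu\mapsto\big(P_a\,\nu\cdot\nabla_\nu H^0(K_a;0)\,P_a\big)_{a}$ is a bijection from $\mathbb R^{4N}$ onto the $N$-tuples of Hermitian operators on the spaces $\operatorname{Ran}P_a$.

For $R\in\mathbb N$ and $Q\in\mathbb B$, define the box averages

$$\mathsf A_{R,Q}f=\frac1{R^2}\sum_{x\in\Lambda_R}e^{-iQ\cdot x}f\circ\tau^x,\qquad \Lambda_R=\{n_1e_1+n_2e_2:0\le n_i<R\}.$$

**Assumption 2 (the medium).** There are $\gamma\in(1,2)$ and a Banach space $\mathscr B$ of bounded measurable functions on $\Omega$, containing the constants, whose norm $|\cdot|_*\ge\|\cdot\|_\infty$ is invariant under complex conjugation. For $f,f'\in\mathscr B$ and $x\in\Lambda$,

$$|ff'|_*\le C\big(|f|_*\|f'\|_\infty+\|f\|_\infty|f'|_*\big),\qquad |f\circ\tau^x|_*\le C\big(|f|_*+|x|^\gamma\|f\|_\infty\big). \tag{2.2}$$

Moreover, for all $R$ and all $Q=K_a-K_{a'}$,

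$$R^\gamma\big\|\mathsf A_{R,Q}^2f-\delta_{Q,0}\,\mathbb Ef\big\|_\infty+\big|\mathsf A_{R,Q}^2f\big|_*\le C|f|_* . \tag{2.3}$$

For matrix-valued $f$, we let $|f|_*$ be the sum of the norms of its entries.

**Assumption 3 (the modulation).** $H(\nu)=H^0(\nu)+V(\nu)$ is self-adjoint and covariant. For some $\xi>0$, both $H^0$ and $V$ are $C^2$ functions of $\nu$ in the norm $\sum_ue^{\xi|u|}|f_u|_*$. We denote by $\lambda$ the $C^2$ norm of $V$.

**Remark 2.1.**

1. Assumption 1(a) says that the bands touch in cones. Let $h^0_a(k;t)$ be the compression to $\operatorname{Ran}P_a$ of $(k\cdot\nabla_k+t\,\mathsf n\cdot\nabla_\nu)H^0(K_a;0)$. It is invertible for $(k,t)\ne0$, because a null vector would give $H^0(K_a+\epsilon k;\epsilon t\mathsf n)$ an eigenvalue $O(\epsilon^2)$. It is odd and the sphere is connected, so it has one eigenvalue of each sign:
$$\det h_a^0(k;t)\le-c\,(|k|^2+t^2). \tag{2.4}$$

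2. Assumption 1(b) supplies, for each cone, an energy, a mass and two momentum shifts. For $N=1$ it can be dropped; see Corollary 2.4.

3. For $Q=0$, the bound (2.3) is our form of (1.1). The average is applied twice in order to suppress the boundary term $1/R$ of a sharp box. The bound is imposed on a whole algebra because higher orders of perturbation theory generate products of translates of $V$.

4. For $Q\neq0$, the bound (2.3) limits scattering between different cones. This case does not occur when $N=1$.

Let $\mathcal A$ be the $C^*$-algebra generated by the covariant operators with finitely many coefficients, all in $\mathscr B$, with norm $\|A\|=\sup_\omega\|A_\omega\|$. The average $\mathbb EA=\int A_\omega\,d\mathbb P$ is periodic, has a continuous symbol, and satisfies $\|\mathbb EA\|\le\|A\|$. The trace per unit area is

$$\mathcal T(A)=\int_{\mathbb B}\frac{dk}{(2\pi)^2}\operatorname{tr}(\mathbb EA)(k).$$

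**Definition 2.2.** Let $J_i=i[H,X_i]$ and $G(y)=(H-iy)^{-1}$. The Euclidean current-current correlator and the Kubo conductivity are

$$\mathcal K_{ij}(p_0)=-\int_{\mathbb R}\frac{dy}{2\pi}\,\mathcal T\big(J_iG(y)J_jG(y+p_0)\big),\qquad \sigma_{ij}(H)=\lim_{p_0\to0^-}\frac{\mathcal K_{ij}(p_0)-\mathcal K_{ij}(0)}{p_0}.$$

For periodic $H$ this is the definition used in [1]. We rely on the following standard facts [3, 21]. If $H$ is invertible and has exponentially decaying coefficients, then $\sigma_{ij}(H)=-i\,\mathcal T(P[\partial_iP,\partial_jP])$, where $P=\mathbf 1_{H<0}$ and $\partial_iP=i[P,X_i]$. Two such Hamiltonians have the same conductivity if they are joined by a continuous path of invertible self-adjoint elements of $\mathcal A$.

In particular, $\sigma(H^0(m\mathsf n))$ equals a constant $\sigma^\pm$ for $0<\pm m\le m_0$. These two matrices are antisymmetric, and $2\pi\sigma^\pm_{12}\in\mathbb Z$.

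**Theorem 2.3.** *Under Assumptions 1–3, if $\lambda$ is small enough, there is $\nu_c=O(\lambda)$ such that the operators $H_m=H(\nu_c+m\mathsf n)$, $|m|\le m_0/2$, and $H_c=H(\nu_c)$ have the following properties.*

1. *(Plateaux.) For $\pm m>0$ one has $\sigma(H_m)=\sigma^\pm$, and for every $\omega$,*
$$c|m|\le\operatorname{dist}(0,\operatorname{spec}H_{m,\omega})\le C|m| .$$

2. *(Critical states.) For each $a$ and each unit vector $\phi\in\operatorname{Ran}P_a$, there is $\Psi:\Omega\to\mathbb C^M$, in the uniform closure of $\mathscr B^M$, with $\|\Psi-\phi\|_\infty\le C\lambda$, such that $\psi(x)=e^{iK_a\cdot x}\Psi(\tau^x\omega)$ solves $H_{c,\omega}\psi=0$ for every $\omega$.*

3. *(Dressed cones.) There are Hermitian $2\times2$ matrices $h_a(k)$, linear in $k$, with eigenvalues $c_a\cdot k\pm\sqrt{k\cdot g_ak}$ of opposite signs for $k\ne0$, and $M\times2$ matrices $Z_a$ of rank two, such that*
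$$\lim_{\epsilon\to0^+}\epsilon\,\big(\mathbb E(H_c-i\epsilon)^{-1}\big)(K_a+\epsilon k)=Z_a\big(h_a(k)-i\big)^{-1}Z_a^\dagger . \tag{2.5}$$
*Moreover $\mathcal T(\mathbf 1_{[0,E]}(\pm H_c))=(\kappa+o(1))E^2$ as $E\to0^+$, for some $\kappa>0$.*

4. *(Critical conductivity.) The conductivity of $H_c$ exists, and*
$$\sigma(H_c)=\frac{\sigma^++\sigma^-}2+\frac1{16}\sum_{a=1}^N\frac{g_a}{\sqrt{\det g_a}}. \tag{2.6}$$

The constants do not depend on $\lambda$ or $\omega$. For $V=0$, Eq. (2.6) is the formula of [1].

**Generic transitions.** A transition with several cones splits under a general perturbation, even a periodic one. This is why $4N$ parameters appear in the theorem. In the generic case $N=1$, only the mass and the Fermi energy have to be adjusted.

**Corollary 2.4.** *Let $H(m)=H^0(m)+V(m)$ depend on one real parameter and satisfy Assumption 1(a) with $N=1$, together with Assumptions 2 and 3. If $\lambda$ is small enough, there are $m_c,\mu_c,q_c=O(\lambda)$ such that the conclusions of Theorem 2.3 hold for $H_m=H(m_c+m)-\mu_c$, with $K_1$ replaced by $K_1+q_c$. In particular, $\sigma=\sigma(H_c)$ satisfies*

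$$\frac{\sigma_{12}-\sigma_{21}}2\in\frac1{2\pi}\Big(\mathbb Z+\frac12\Big),\qquad\det\frac{\sigma+\sigma^T}{2}=\frac1{256}.$$

**Systems with six-fold symmetry.** Symmetry can also replace the tuning. Let $H^{\rm gr}$ be the nearest-neighbour hopping operator on the honeycomb lattice, with the origin at the centre of a hexagon. Let $\Lambda'$ be a triangular lattice of arbitrary spacing, rotated by a twist angle. Let $v\in C^4(\mathbb R^2;\mathbb R)$ be $\Lambda'$-periodic and invariant under the rotation by $\pi/3$. For $\omega\in\Omega=\mathbb R^2/\Lambda'$, put $V_\omega(z)=v(z+\omega)$ at each honeycomb site $z$.

**Corollary 2.5.** *For almost every twist angle, if $\|v\|_{C^4}$ is small enough, there is $\mu_c$ such that $H^{\rm gr}+V-\mu_c$ has two isotropic dressed cones, and its conductivity is exactly $\frac18\mathbf 1_2$.*

## 3. Examples

As periodic system one may keep in mind, on $\mathbb Z^2$ and with Pauli matrices $\mathsf s_i$,

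$$H^0(k;m)=\sin k_1\,\mathsf s_1+\sin k_2\,\mathsf s_2+(m+w_1+w_2)\,\mathsf s_3,\qquad w_i=1-\cos k_i .$$

Its square is $m^2+2(1+m)(w_1+w_2)+2w_1w_2$, so Assumption 1(a) holds with $N=1$ and $m_0=1/2$. We now verify Assumption 2 for three classes of media. We use that

$$\mathsf a_R(q):=\frac1{R^2}\sum_{x\in\Lambda_R}e^{iq\cdot x}\quad\text{satisfies}\quad|\mathsf a_R(q)|\le\min\Big\{1,\frac{C}{R\operatorname{dist}(q,\Lambda^*)}\Big\}. \tag{3.1}$$

### 3.1 Quasi-periodic modulations

Let $\Omega=(\mathbb R/2\pi\mathbb Z)^D$ and $\tau^x\omega=\omega+\alpha x$, where $\alpha$ is a real $D\times2$ matrix. Assume that

$$\operatorname{dist}(\alpha^Tn-Q,\Lambda^*)\ge c\,(1+|n|)^{-\vartheta} \tag{3.2}$$

for all $n\in\mathbb Z^D$ and $Q=K_a-K_{a'}$ with $(n,Q)\ne(0,0)$. Then Assumption 2 holds with $\mathscr B=C^s$, for any integer $s>\vartheta+D/2$.

Indeed, the $C^s$ norm is translation invariant and obeys the product bound in (2.2). The operator $\mathsf A_{R,Q}$ multiplies the Fourier coefficient $\hat f_n$ by $\mathsf a_R(\alpha^Tn-Q)$. By (3.1),

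$$\|\mathsf A_{R,Q}^2f-\delta_{Q,0}\mathbb Ef\|_\infty\le CR^{-\gamma}\sum_n(1+|n|)^{\gamma\vartheta}|\hat f_n|\le CR^{-\gamma}\|f\|_{C^s},$$

provided that $\gamma>1$ is chosen with $s>\gamma\vartheta+D/2$.

### 3.2 Cut-and-project patterns

Take $N=1$ and $D=1$ above, and assume (3.2) with $\vartheta\in[1/2,1)$. This holds for almost every $\alpha\in\mathbb R^2$. Then Assumption 2 holds with $|f|_*=\|f\|_\infty+\operatorname{Var}f$ and any $\gamma\in(1,1/\vartheta)$. This allows $f$ to be the indicator function of an interval.

Only the first term in (2.3) needs a proof. For $2^{j-1}\le n<2^j$, the points $n\alpha\in\mathbb B$ are at distance at least $c2^{-j\vartheta}$ from each other and from the origin. Hence the sum of $|\mathsf a_R(n\alpha)|^2$ over these $n$ is at most $CjR^{-2}2^{2j\vartheta}$. The Koksma and Erdős–Turán inequalities [22] give, for $R\geq2$,

$$\|\mathsf A^2_{R,0}f-\mathbb Ef\|_\infty\le C\operatorname{Var}f\,\Big(R^{-1/\vartheta}+\sum_{1\le n\le R^{1/\vartheta}}\frac{|\mathsf a_R(n\alpha)|^2}{n}\Big)\le C R^{-1/\vartheta}(\log R)^2\operatorname{Var}f .$$

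### 3.3 Self-similar patterns

Let $\Lambda=\mathbb Z^2$ and $N=1$. Let $\varrho$ be a primitive substitution that replaces each letter of a finite alphabet by an $n\times n$ block, $n\ge2$. Let $\Omega$ be the set of configurations all of whose finite patterns occur in iterates of $\varrho$, with its unique invariant measure. On functions of the $2\times2$ patterns $\mathsf P$ occurring in $\Omega$, define

$$(\mathcal Mf)(\mathsf P)=\sum_{u\in\{0,\dots,n-1\}^2}f\big(\varrho(\mathsf P)|_{u+\{0,1\}^2}\big).$$

The constants form an eigenspace with eigenvalue $n^2$. Let $\theta$ be the largest modulus of the other eigenvalues, counted with multiplicity. The wandering exponent is $\zeta=\log\theta/\log n^2$.

**Proposition 3.1.** *If $\zeta<1/2$, that is $\theta<n$, then Assumption 2 holds for a space $\mathscr B$ that contains all functions of finitely many letters.*

The following family shows that the threshold cannot be improved. Take the alphabet $\{0,1\}$. Suppose that $\varrho(0)$ and $\varrho(1)$ have the same border, in which both letters occur, and that $\varrho(1)$ is obtained from $\varrho(0)$ by turning $h\ge1$ zeros into ones. Then $\mathcal Mf$ depends only on the lower left letter of $\mathsf P$. The non-zero eigenvalues of $\mathcal M$ are therefore $n^2$ and $h$, so that $\theta=h$.

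Let $H^0(m)$ be as in Corollary 2.4. Let $V_\omega(x)=\eta\,\omega_x\,\mathsf v$, where $\mathsf v$ is a Hermitian matrix with $\phi^\dagger\mathsf v\phi\ne0$ for some unit vector $\phi\in\operatorname{Ran}P_1$. For $h<n$ and small $\eta$, Corollary 2.4 produces critical states with $\Psi$ continuous and close to $\phi$.

**Proposition 3.2.** *Let $h\ge n$. There is $\delta>0$ with the following property. For no $\eta\ne0$ and no $(m,\mu,k)$ is there a continuous $\Psi$, with $\|\Psi-\phi\|_\infty\le\delta$, such that $e^{ik\cdot x}\Psi(\tau^x\omega)$ solves $(H_\omega(m)-\mu)\psi=0$ for all $\omega$.*

Both propositions are proved in Appendix B.

## 4. Proof of the main theorem

The proof has four parts.

1. We construct $\nu_c$ and a congruence between $H(\nu_c)$ and a periodic operator. The iteration is of KAM type, with parameters adjusted at each step as in [23]. It is related to Kozlov's reduction of quasi-periodic operators at the bottom of the spectrum [24].

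2. We deduce resolvent bounds near the critical point and identify the two plateaux.

3. We approximate the low-energy resolvent in norm, in the spirit of [25]. A Ward identity relates the dressed current to the dressed velocity, as it does for interacting graphene [7].

4. We compute the symmetric difference of the conductivity, following the strategy of [1, 10].

### 4.1 Reduction to a periodic system

For $A=\sum_uf_uS^u$, set

$$|A|_0=\sum_u\|f_u\|_\infty,\qquad|A|_*=\sum_u\big(|f_u|_*+|u|^\gamma\|f_u\|_\infty\big),\qquad\|A\|_R=|A|_0+R^{-\gamma}|A|_* .$$

The norm $\|A\|_R$ decreases with $R$ and dominates $\|A\|$. Fix a smooth function $0\le\chi\le1$ on $\mathbb R^2$, equal to $1$ for $|k|\le1/2$ and to $0$ for $|k|\ge1$. Let $\chi_{R,a}$ be the periodic operator with symbol $\chi(R(k-K_a))$, and let $\chi_R=\sum_a\chi_{R,a}$. From now on $R$ is large enough for the balls of radius $4/R$ around the $K_a$ to be embedded and disjoint.

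**Lemma 4.1.** *The following hold with constants independent of $R$.*

*(i) $\|AB\|_R\le C\|A\|_R\|B\|_R$ and $\|A^\dagger\|_R\le C\|A\|_R$.*

*(ii) Let $1\le\rho\le R$. If a symbol $s$ is supported in a ball of radius $C/\rho$, and $|\partial^\alpha s|\le\rho^{|\alpha|}$ for $|\alpha|\le5$, then $\|s\|_R\le C$.*

*(iii) Let $T_aA$ be the first-order Taylor polynomial of $(\mathbb EA)(k)$ at $K_a$. For integer $R$,*
$$\big\|\chi_{R,a}A\chi_{R,a'}-\delta_{a,a'}\,\chi_{R,a}^2\,T_aA\big\|_R\le CR^{-\gamma}|A|_* .$$

The proof is in Appendix B. Applying (iii) to $A-\mathbb EA$ and using density, we get

$$\lim_{R\to\infty}\|\chi_R(A-\mathbb EA)\chi_R\|=0\qquad\text{for every }A\in\mathcal A. \tag{4.1}$$

**Proposition 4.2.** *For $\lambda$ small there are $\nu_c$, a covariant operator $W$, radii $R_j\to\infty$, and linear maps $\ell_{j,a}$ from $\mathbb R^2$ to the Hermitian matrices, such that*

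$$|\nu_c|+|W-1|_0+\sum_{j,a}\|\ell_{j,a}\|\le C\lambda,$$

*and $W^\dagger H(\nu_c)W$ is the periodic operator*

$$\bar H(k)=H^0(k;0)+\sum_{j\ge0}\sum_a\chi\big(R_{j+1}(k-K_a)\big)^2\,\ell_{j,a}(k-K_a). \tag{4.2}$$

*Proof.* Let $b$ be a large integer and $\delta$ a small number, both chosen below. In this proof $C$ does not depend on $b,\delta,\lambda$ or $j$. Put $R_j=b^{j+1}$, and let $\bar H_j$ be (4.2) with only the terms of index less than $j$. We construct $\nu_j,W_j,V_j$ such that

$$W_j^\dagger H(\nu_j)W_j=\bar H_j+V_j,\qquad\|V_j\|_{R_j}\le\frac{\eta_j}{R_j},\qquad\eta_j=2^{-j}\eta_0, \tag{4.3}$$

$$|\nu_j|+\|W_j-1\|_{R_j}+\sum_{i<j,\,a}\|\ell_{i,a}\|\le\delta. \tag{4.4}$$

We start from $\nu_0=0$, $W_0=1$, $V_0=V(0)$ and $\eta_0=Cb\lambda$. We take $\lambda$ so small that $\lambda\le\delta$ and $Cb\eta_0\le\delta$. Assume (4.3) and (4.4) at step $j$, and write $R=R_j$, $R'=bR$, $\eta=\eta_j$.

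*Adjusting the parameters.* By Assumption 1(b) there is $\nu'$, with $|\nu'|\le C\eta/R$, such that the self-adjoint operator $U=V_j+\nu'\cdot\nabla_\nu H^0(0)$ satisfies

$$P_a\,(\mathbb EU)(K_a)\,P_a=0\quad\text{for all }a. \tag{4.5}$$

Put $\nu_{j+1}=\nu_j+\nu'$. By Assumption 3 and (4.4),

$$W_j^\dagger H(\nu_{j+1})W_j=\bar H_j+U+E_1,\qquad\|U\|_R\le\frac{C\eta}R,\qquad\|E_1\|_R\le\frac{C\delta\eta}R .$$

*Removing the high modes.* By (4.4), $\|\bar H_j(k)-H^0(k;0)\|\le C\delta\,d(k)$, and $\|\partial^\alpha\bar H_j(k)\|\le C_\alpha d(k)^{1-|\alpha|}$ for $|\alpha|\ge1$. For small $\delta$, the bound (2.1) then gives

$$\|\partial^\alpha\bar H_j(k)^{-1}\|\le C_\alpha\,d(k)^{-1-|\alpha|}. \tag{4.6}$$

Let $D_a$ be the inverse of $H^0(K_a;0)$ on $\operatorname{Ran}(1-P_a)$, extended by zero. Define

$$\Pi=\sum_a\chi_{R',a}P_a,\qquad\Theta=\bar H_j^{-1}(1-\chi_{R'})+\sum_a\chi_{R',a}D_a .$$

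Split $1-\chi_{R'}$ smoothly into dyadic shells $d(k)\sim1/\rho$, with $\rho\le R'$. By (4.6) and Lemma 4.1(ii), each shell contributes at most $C\rho$ to $\|\Theta\|_{R'}$. Hence $\|\Theta\|_{R'}\le CR'$. Furthermore,

$$\bar H_j\Theta=1-\Pi+E,\qquad E=\sum_a\big(\bar H_j-H^0(K_a;0)\big)\chi_{R',a}D_a .$$

The cutoffs contained in $\bar H_j$ have radii $R_{i+1}\le R$, so Lemma 4.1(ii) gives $\|E\|_{R'}\le C/R'$. Now set

$$Y=-\tfrac12\,\Theta\,U(1+\Pi),\qquad W_{j+1}=W_j(1+Y).$$

Then $\|Y\|_{R'}\le Cb\eta$ and $\|\bar H_jY\|_{R'}\le C\eta/R$. Since

$$(1-\Pi)U(1+\Pi)+(1+\Pi)U(1-\Pi)=2(U-\Pi U\Pi),$$

the operator $\bar H_jY+Y^\dagger\bar H_j$ equals $\Pi U\Pi-U$ up to an error of norm at most $C\eta/(RR')$. The terms $Y^\dagger\bar H_jY$, $Y^\dagger U$, $UY$ and $Y^\dagger UY$ have norm at most $Cb\eta^2/R$. Therefore

$$W_{j+1}^\dagger H(\nu_{j+1})W_{j+1}=\bar H_j+\Pi U\Pi+E_2,\qquad\|E_2\|_{R'}\le C\Big(\delta+\frac1{R'}+b\eta\Big)\frac\eta R .$$

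*Averaging the low modes.* Define $\ell_{j,a}(k)=P_a\,k\cdot\nabla(\mathbb EU)(K_a)\,P_a$. Since $|u|\le R(1+R^{-\gamma}|u|^\gamma)$, we have $\|\ell_{j,a}\|\le CR\|U\|_R\le C\eta$. By Lemma 4.1(iii) and (4.5),

$$\bar H_j+\Pi U\Pi=\bar H_{j+1}+E_3,\qquad\|E_3\|_{R'}\le C(R')^{-\gamma}|U|_*\le Cb^{-\gamma}\frac\eta R .$$

*Closing the induction.* With $V_{j+1}=E_2+E_3$, we have obtained

$$R'\,\|V_{j+1}\|_{R'}\le C\big(b^{1-\gamma}+b^{-1}+b\delta+b^2\eta_0\big)\,\eta .$$

This is where $\gamma>1$ is used. Choose first $b$ large, then $\delta$ small, then $\lambda$ small, so that the right-hand side is at most $\eta/2$. This proves (4.3) at step $j+1$. The left-hand side of (4.4) has increased by at most $Cb\eta_j$, so it stays below $Cb\eta_0\le\delta$.

Finally, $\nu_j$ converges, $W_j$ and $\bar H_j$ converge in $|\cdot|_0$, and $|V_j|_0\to0$. Passing to the limit in (4.3) proves the claim. ∎

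From now on $b$ is fixed and is absorbed in the constants.

### 4.2 The two plateaux

Let $\|A\|_p=\mathcal T(|A|^p)^{1/p}$ and $\|A\|_\infty=\|A\|$. These seminorms satisfy Hölder's inequality and increase with $p$ up to a constant. They also satisfy

$$\|A\|_p^p\le\|A\|^{p-p'}\|A\|_{p'}^{p'}\qquad(p'<p). \tag{4.7}$$

**Lemma 4.3.** *For $|m|\le m_0/2$ and $(m,y)\ne0$, the resolvent $G_m(y)=(H_m-iy)^{-1}$ exists, and*

$$\|G_m(y)\|_p\le C_p\,(|m|+|y|)^{2/p-1},\qquad2<p\le\infty .$$

*Proof.* Write $W^\dagger(H_m-iy)W=H^0(m\mathsf n)-iy+F$, where

$$F=\big(\bar H-H^0(0)\big)+\Big[W^\dagger(H_m-H_c)W-\big(H^0(m\mathsf n)-H^0(0)\big)-iy(W^\dagger W-1)\Big].$$

The first term is periodic, with symbol bounded by $C\lambda\,d(k)$. The second has norm at most $C\lambda(|m|+|y|)$.

By (2.1), the symbol of $G^0=(H^0(m\mathsf n)-iy)^{-1}$ is bounded by $C/(d(k)+|m|+|y|)$. Hence $\|G^0F\|\le C\lambda\le1/2$, and

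$$G_m(y)=W(1+G^0F)^{-1}G^0W^\dagger .$$

The claim follows by integrating the $p$-th power of the bound on the symbol of $G^0$. ∎

**Proof of items 1 and 2 of Theorem 2.3.** The lower bound on the gap is the case $y=0$, $p=\infty$ of the lemma. The operator $H_{c,\omega}$ is not invertible, because $\bar H$ is not. Together with $\|H_m-H_c\|\le C|m|$, this gives the upper bound.

For $y=0$ and $s\in[0,1]$, the operators $H^0(m\mathsf n)+sF$ are self-adjoint and invertible. So are the operators $W_s^\dagger H_mW_s$, with $W_s=1+s(W-1)$. These two paths join $H^0(m\mathsf n)$ to $H_m$. Hence $\sigma(H_m)=\sigma^\pm$.

Operators with finite norm $|\cdot|_0$ act on bounded sequences. We have $H_cW=(W^\dagger)^{-1}\bar H$, and $\bar H$ annihilates $e^{iK_a\cdot x}\phi$. If $W=\sum_uw_uS^u$, item 2 therefore holds with $\Psi=\sum_ue^{iK_a\cdot u}w_u\phi$. ∎

### 4.3 Reduction to the linear system

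Choose an $M\times2$ matrix $\Phi_a$ with range $\operatorname{Ran}P_a$, and define the *dressed vertices*

$$\langle A\rangle_a=\Phi_a^\dagger\,\big(\mathbb E(W^\dagger AW)\big)(K_a)\,\Phi_a,\qquad A\in\mathcal A .$$

We normalize $\Phi_a$ so that $\langle1\rangle_a=\mathbf 1_2$. It is then within $C\lambda$ of an isometry. With $\dot H=\partial_mH_m|_{m=0}$, put

$$h_a(k)=\Phi_a^\dagger\Big(k\cdot\nabla_kH^0(K_a;0)+\sum_j\ell_{j,a}(k)\Big)\Phi_a,\qquad h_a(k;t)=h_a(k)+t\langle\dot H\rangle_a .$$

In a suitable basis, the linear map $h_a(\cdot\,;\cdot)$ differs from $h^0_a$ by $O(\lambda)$. So it also satisfies (2.4). The eigenvalues of $h_a(k)$ thus have the form stated in item 3, with $g_a$ positive definite.

Call $A\in\mathcal A$ *admissible* if $h_a(k)+\langle A\rangle_a$ is invertible for all $a$ and all $k\in\mathbb R^2$. This is the case for $A=t\dot H$ with real $t\ne0$. It is also the case for any self-adjoint element minus a non-real constant.

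**Lemma 4.4.** *Let $A_\epsilon\to A$ in $\mathcal A$ as $\epsilon\to0^+$, with $A$ admissible. For small $\epsilon$, the periodic operator $\Gamma_\epsilon=\epsilon\big(\bar H+\epsilon\,\mathbb E(W^\dagger AW)\big)^{-1}$ exists and satisfies*

$$\|\Gamma_\epsilon(k)\|\le\frac{C\epsilon}{\epsilon+d(k)},\qquad\lim_{\epsilon\to0^+}\Gamma_\epsilon(K_a+\epsilon k)=\Phi_a\big(h_a(k)+\langle A\rangle_a\big)^{-1}\Phi_a^\dagger . \tag{4.8}$$

*Moreover $H_c+\epsilon A_\epsilon$ is invertible, and*

$$\big\|\epsilon(H_c+\epsilon A_\epsilon)^{-1}-W\Gamma_\epsilon W^\dagger\big\|_p=o(\epsilon^{2/p}),\qquad2<p\le\infty. \tag{4.9}$$

*Proof.* Where $d(k)/\epsilon$ is large, the bound in (4.8) follows from $\|\bar H(k)^{-1}\|\le C/d(k)$ and a Neumann series. For $k$ in a bounded set, (4.2) gives

$$\bar H(K_a+\epsilon k)=H^0(K_a;0)+\epsilon\Big(k\cdot\nabla_kH^0(K_a;0)+\sum_j\ell_{j,a}(k)\Big)+o(\epsilon).$$

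Taking the Schur complement with respect to $P_a$ yields the limit in (4.8), uniformly on that set. This also completes the proof of the bound. In particular, $\|\Gamma_\epsilon\|_p\le C_p\epsilon^{2/p}$ for $p>2$.

With $R=\lfloor\epsilon^{-1/2}\rfloor$, we have $\|\Gamma_\epsilon(1-\chi_R)\|\le C\sqrt\epsilon$. By (4.1), any two families $\Gamma_\epsilon,\Gamma'_\epsilon$ of this kind satisfy

$$\|\Gamma_\epsilon(B-\mathbb EB)\Gamma'_\epsilon\|\to0\qquad\text{for every }B\in\mathcal A. \tag{4.10}$$

Let $F_\epsilon=W^\dagger A_\epsilon W-\mathbb E(W^\dagger AW)$. By (4.10), $\|\Gamma_\epsilon F_\epsilon\Gamma_\epsilon\|\to0$, and hence $(\Gamma_\epsilon F_\epsilon)^2\to0$. It follows that $1+\Gamma_\epsilon F_\epsilon$ has the uniformly bounded inverse $(1-\Gamma_\epsilon F_\epsilon)(1-(\Gamma_\epsilon F_\epsilon)^2)^{-1}$. Consequently,

$$\epsilon(H_c+\epsilon A_\epsilon)^{-1}-W\Gamma_\epsilon W^\dagger=-W(1+\Gamma_\epsilon F_\epsilon)^{-1}\,\Gamma_\epsilon F_\epsilon\Gamma_\epsilon\,W^\dagger .$$

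The right-hand side is $o(1)$ in operator norm, and $O(\epsilon^{2/p'})$ in $\|\cdot\|_{p'}$ for every $p'>2$. Now (4.7) gives (4.9). ∎

**Lemma 4.5.** *Let $n\ge3$. For $l=1,\dots,n$, let $B_{l,\epsilon}\to B_l$ and $A_{l,\epsilon}\to A_l$ in $\mathcal A$, with $A_l$ admissible. Then*

$$\lim_{\epsilon\to0^+}\epsilon^{n-2}\,\mathcal T\Big(\prod_lB_{l,\epsilon}(H_c+\epsilon A_{l,\epsilon})^{-1}\Big)=\sum_a\int_{\mathbb R^2}\frac{dk}{(2\pi)^2}\operatorname{tr}\prod_l\langle B_l\rangle_a\big(h_a(k)+\langle A_l\rangle_a\big)^{-1}.$$

*Proof.* Put $B_l'=W^\dagger B_lW$. By (4.9) with $p=n$ and Hölder's inequality, the expression under the limit equals $\epsilon^{-2}\mathcal T(\prod_lB_l'\Gamma_{l,\epsilon})+o(1)$.

Replace the $B'_l$ by $\mathbb EB_l'$, one at a time. By cyclicity, each error contains a factor $\Gamma_{l-1,\epsilon}(B_l'-\mathbb EB_l')\Gamma_{l,\epsilon}$. This factor is $o(1)$ in operator norm by (4.10), and $O(\epsilon^{4/p'})$ in $\|\cdot\|_{p'/2}$ for $2<p'<n$. By (4.7) it is $o(\epsilon^{4/n})$ in $\|\cdot\|_{n/2}$. So each error in the trace is $o(\epsilon^2)$.

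What remains is the trace of a periodic operator. Rescale $k$ around each $K_a$, and apply (4.8) and dominated convergence. ∎

**Lemma 4.6 (Ward identity).** *The current $J_i=i[H_c,X_i]$ satisfies $\langle J_i\rangle_a=\partial_{k_i}h_a$.*

*Proof.* Let $\mathcal G_q(A)=e^{-iq\cdot X}Ae^{iq\cdot X}$. This is an isometric automorphism of $\mathcal A$, and $\mathcal G_q(A)\to A$ as $q\to0$ for each $A$. On periodic operators it shifts the symbol by $q$, up to conjugation by a diagonal matrix $1+O(q)$.

Fix $q$, and let $A_\epsilon=\epsilon^{-1}(\mathcal G_{\epsilon q}H_c-H_c)-i$, which converges to $q\cdot J-i$. Then

$$\epsilon(H_c+\epsilon A_\epsilon)^{-1}=\mathcal G_{\epsilon q}\big(\epsilon(H_c-i\epsilon)^{-1}\big).$$

Apply (4.9), with $p=\infty$, to both sides. Since $\mathcal G_{\epsilon q}W\to W$, we can cancel $W$ and $W^\dagger$. Evaluating the resulting symbols at $K_a$ and using (4.8), we find

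$$\big(q\cdot\langle J\rangle_a-i\big)^{-1}=\big(h_a(q)-i\big)^{-1}.$$

This holds for every $q$, which proves the claim. ∎

**Proof of item 3 of Theorem 2.3.** Take $A=-i$ and $R=\lfloor\epsilon^{-1/2}\rfloor$. By (4.1), $\chi_R(W-\mathbb EW)\Gamma_\epsilon\to0$, and the same holds with $\Gamma_\epsilon^\dagger$ in place of $\Gamma_\epsilon$. So (4.9) gives

$$\chi_R\Big(\epsilon(H_c-i\epsilon)^{-1}-(\mathbb EW)\,\Gamma_\epsilon\,(\mathbb EW)^\dagger\Big)\chi_R\to0 .$$

Average, and evaluate at $K_a+\epsilon k$. This proves (2.5) with $Z_a=(\mathbb EW)(K_a)\Phi_a$.

Let $\mathsf N_\epsilon$ be the measure defined by $\int f\,d\mathsf N_\epsilon=\epsilon^{-2}\mathcal T(f(H_c/\epsilon))$. Lemma 4.5 with $n=4$ and $n=5$ shows that the total masses and the Stieltjes transforms of $(1+E^2)^{-2}d\mathsf N_\epsilon(E)$ converge. Hence $\mathsf N_\epsilon$ converges vaguely to the density of states of $\bigoplus_ah_a(k)$. Since $h_a$ is linear, this limit has density $2\kappa|E|$ for some $\kappa>0$. The claim follows. ∎

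### 4.4 Computation of the conductivity matrix

Fix $i,j$, and let $J_{i,m}$ be the current of $H_m$. By the resolvent identity, the difference quotient in Definition 2.2 equals $\int I(y;p_0,m)\,dy$, where

$$I(y;p_0,m)=-\frac i{2\pi}\,\mathcal T\big(J_{i,m}G_m(y)J_{j,m}G_m(y+p_0)G_m(y)\big).$$

For $m=\pm\epsilon$ we may set $p_0=0$, and the integral equals $\sigma^\pm_{ij}$ by item 1. We compare the critical system at frequency $-\epsilon$ with the two plateaux at mass $\pm\epsilon$. The symmetric difference is

$$\mathfrak D(\epsilon):=\int I(y;-\epsilon,0)\,dy-\frac{\sigma_{ij}^++\sigma_{ij}^-}2=\int_{\mathbb R}\mathfrak d_\epsilon(s)\,ds,$$

with

$$\mathfrak d_\epsilon(s)=\epsilon\Big[I(\epsilon s;-\epsilon,0)-\tfrac12I(\epsilon s;0,\epsilon)-\tfrac12I(\epsilon s;0,-\epsilon)\Big].$$

We must show that $\mathfrak D(\epsilon)$ converges to the last term of (2.6).

**Domination.** Lemma 4.3 and Hölder's inequality with exponents $(\frac52,5,\frac52)$ give

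$$\epsilon|I(\epsilon s;-\epsilon,0)|\le C|s|^{-2/5}|s-1|^{-3/5}.$$

With exponents $(3,3,3)$ they give $\epsilon|I(\epsilon s;0,\pm\epsilon)|\le C$. These bounds are integrable on $|s|\le2$.

For $|s|\ge2$ we use the cancellation. Put $y=\epsilon s$, and subtract $I(y;0,0)$ from each of the three terms; this does not change $\mathfrak d_\epsilon$. Changing the frequency or the mass in a resolvent produces a factor $O(\epsilon)$ and one more resolvent. Changing the mass in a current produces a factor $O(\epsilon)$.

Every resolvent $G$ that occurs has frequency at least $|y|/2$ in modulus. So it satisfies $\|G\|_4^4\le Cy^{-2}$ and $\|G\|_3^3\le C\min\{|y|^{-1},|y|^{-3}\}\le Cy^{-2}$. Therefore

$$|\mathfrak d_\epsilon(s)|\le C\epsilon^2y^{-2}=Cs^{-2}\qquad(|s|\ge2).$$

**The limit.** For $s\ne0,1$, Lemmas 4.5 and 4.6 give the limit of $\mathfrak d_\epsilon(s)$. By dominated convergence,

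$$\lim_{\epsilon\to0^+}\mathfrak D(\epsilon)=\sum_a\int ds\int\frac{dk}{(2\pi)^2}\Big[\iota_a(-1,0)-\tfrac12\iota_a(0,1)-\tfrac12\iota_a(0,-1)\Big], \tag{4.11}$$

where

$$\iota_a(p_0,t)=-\frac i{2\pi}\operatorname{tr}\big(\partial_ih_a\,\mathcal R(s)\,\partial_jh_a\,\mathcal R(s+p_0)\,\mathcal R(s)\big),\qquad\mathcal R(s)=\big(h_a(k;t)-is\big)^{-1}.$$

The bracket in (4.11) has singularities of order at most two, and it decays like $|(s,k)|^{-4}$. It is thus integrable on $\mathbb R^3$, and we may integrate over $s$ first.

We drop the index $a$. Let $\pi_\pm$ be the spectral projections of $h(k;t)$, let $\Delta$ be the difference of its eigenvalues, and put

$$\mathsf Q(k,t)=\Delta^{-2}\operatorname{tr}(\pi_-\,\partial_ih\,\pi_+\,\partial_jh).$$

The eigenvalues have opposite signs, so only the two interband terms contribute. The residue theorem gives

$$\int\iota(p_0,t)\,ds=\frac{-i\Delta}{\Delta+ip_0}\mathsf Q+\frac{i\Delta}{\Delta-ip_0}\overline{\mathsf Q}=\frac{-2p_0\Delta\operatorname{Re}\mathsf Q+2\Delta^2\operatorname{Im}\mathsf Q}{\Delta^2+p_0^2}.$$

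Since $h(-k;-t)=-h(k;t)$, we have $\mathsf Q(-k,-t)=\overline{\mathsf Q(k,t)}$. Hence the terms with $\operatorname{Im}\mathsf Q$ in (4.11) add up to an odd function of $k$, and they drop out. In particular, the two massive terms cancel each other, as in [1].

Only the real part of the massless term is left. Expanding $h$ in Pauli matrices, we find at $t=0$

$$\Delta=2\sqrt{k\cdot gk},\qquad\Delta^2\operatorname{Re}\mathsf Q=g_{ij}-\frac{(gk)_i(gk)_j}{k\cdot gk}.$$

In the variable $k'=g^{1/2}k$, the last expression has angular mean $g_{ij}/2$. Therefore

$$\int\frac{dk}{(2\pi)^2}\,\frac{2\Delta\operatorname{Re}\mathsf Q}{\Delta^2+1}=\frac{g_{ij}}{4\pi\sqrt{\det g}}\int_0^\infty\frac{dr}{4r^2+1}=\frac{g_{ij}}{16\sqrt{\det g}} .$$

Summing over the cones proves that $\sigma(H_c)$ exists and is given by (2.6). This completes the proof of Theorem 2.3. ∎

## Appendix A. Generic and symmetric systems

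**Proof of Corollary 2.4.** Apply Theorem 2.3 to the family $\mathcal G_qH(m)-\mu$, with $\nu=(q,m,\mu)\in\mathbb R^4$ and $\mathsf n$ the direction of $m$. Assumption 3 holds with a smaller $\xi$.

The map in Assumption 1(b) is $(q,m,\mu)\mapsto h^0_1(q;m)-\mu$. The orbital positions do not contribute to it, because they add a commutator with $H^0(K_1;0)$. By (2.4) the map is injective, hence bijective.

Conjugation by $e^{iq_c\cdot X}$ preserves spectra, traces and the conductivity, and it shifts the Fermi point by $q_c$. This gives the first statement. At a single conical crossing the Chern number changes by $\pm1$ [4, 5]. So $\sigma_{12}^++\sigma^-_{12}$ is an odd multiple of $1/2\pi$, and (2.6) gives the two identities. ∎

**Proof of Corollary 2.5.** Here $M=N=2$, $P_a=\mathbf 1_2$, and $3(K_1-K_2)\in\Lambda^*$.

*The medium.* Let $n\ne0$ be in the dual of $\Lambda'$. As the twist angle varies, $n$ moves on a circle, near which lie at most $C|n|$ points of $\Lambda^*$. Hence the angles with $\operatorname{dist}(n,\Lambda^*)\le\epsilon$ have measure at most $C\epsilon$. By the Borel–Cantelli lemma, $\operatorname{dist}(n,\Lambda^*)\ge c|n|^{-5/2}$ for all such $n$, for almost every angle. Applying this to $3n$ gives (3.2) also for $Q=\pm(K_1-K_2)$. So Section 3.1 applies with $s=4$.

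*The parameters.* Let $\mathsf G$ be the finite group generated by the rotation by $\pi/3$ and by complex conjugation. It acts on the real space of self-adjoint periodic operators of a given hopping range. If this range is large enough, the map $\nu\mapsto(\nu(K_1),\nu(K_2))$ is onto the pairs of Hermitian matrices. Its kernel is $\mathsf G$-invariant.

Choose an invariant complement $\mathcal N\cong\mathbb R^8$ of the kernel that contains the identity and the staggered potential $\mathsf n$. The family $H(\nu)=H^{\rm gr}+\nu+V$, $\nu\in\mathcal N$, satisfies Assumptions 1–3. Since $H^{\rm gr}+m\mathsf n$ is real, $\sigma^\pm=0$.

*The critical value is invariant.* Take $\omega=0$, so that $H^{\rm gr}+V_\omega$ is $\mathsf G$-invariant. Let $\nu'$ be an image of $\nu_c$ under $\mathsf G$. Transforming the states in item 2 of Theorem 2.3, we see that every normalized Bloch wave $e^{iK_a\cdot x}\phi'$ is within $C\lambda$ of a solution of $H_\omega(\nu')\psi'=0$.

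Let $\psi$ be the critical state of $H_\omega(\nu_c)$ near $e^{iK_a\cdot x}\phi$. Sum $\psi'(x)^\dagger((\nu_c-\nu')\psi)(x)$ over $\Lambda_L$. By the two equations, the sum reduces to a boundary term $O(L)$. On the other hand, it equals

$$L^2\big[\phi'^\dagger(\nu_c-\nu')(K_a)\,\phi+O(\lambda|\nu_c-\nu'|)\big].$$

Letting $L\to\infty$ and varying $a,\phi,\phi'$, we get $|\nu_c-\nu'|\le C\lambda|\nu_c-\nu'|$. Thus $\nu_c$ is $\mathsf G$-invariant.

The rotation by $2\pi/3$ acts on the two sublattice Bloch waves at $K_a$ with different eigenvalues, so $\nu_c(K_a)$ is diagonal. The rotation by $\pi$ composed with conjugation fixes $K_a$ and exchanges the sublattices, so $\nu_c(K_a)$ is scalar. Conjugation exchanges $K_1$ and $K_2$, so the two scalars agree. Hence $\nu_c=-\mu_c$ is a multiple of the identity.

*Isotropy.* The averaged resolvent of $H_c$ is invariant under the rotation by $2\pi/3$, which fixes each $K_a$ in $\mathbb B$. Taking determinants in (2.5), we find that

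$$\det(h_a(k)-i)=(c_a\cdot k-i)^2-k\cdot g_ak$$

is invariant under this rotation. So $c_a=0$, and $g_a$ is a multiple of the identity. Now (2.6) gives $\sigma=\frac18\mathbf 1_2$. ∎

## Appendix B. Technical results

### B.1 The averaging lemma

**Proof of Lemma 4.1.** (i) We have $(fS^u)(f'S^{u'})=f\,(f'\circ\tau^u)S^{u+u'}$. So $|AB|_0\le|A|_0|B|_0$, and (2.2) gives

$$|AB|_*\le C(|A|_*|B|_0+|A|_0|B|_*).$$

The bound on the adjoint follows from the second inequality in (2.2).

(ii) Integration by parts bounds the coefficients of $s$ by $C\rho^{-2}(1+|u|/\rho)^{-5}$. Their sum with weight $(1+|u|/\rho)^\gamma$ is bounded.

(iii) It suffices to treat $A=fS^u$. Put $Q=K_a-K_{a'}$ and $f^\circ=f-\delta_{a,a'}\mathbb Ef$. Since $S^u$ commutes with the cutoffs, we first consider $\chi_{R,a}f^\circ\chi_{R,a'}$. Each entry of its kernel pairs the bounded sequence $z\mapsto f^\circ(\tau^z\omega)$ with a rapidly decaying sequence. The pairing involves only the frequencies of the former within $2/R$ of $Q$.

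The operator $\mathsf A_{R,Q}$ multiplies the frequency $q$ by $\mathsf a_R(q-Q)$, and $|\mathsf a_R|\ge c$ on the ball of radius $4/R$. Define a sequence $\beta$ by

$$\sum_x\beta(x)e^{iq\cdot x}=\chi\big(R(q-Q)/4\big)\,\mathsf a_R(q-Q)^{-2}.$$

As in (ii), $\sum_x|\beta(x)|(1+|x|/R)^\gamma\le C$. The function

$$f'=\sum_x\beta(x)\,(\mathsf A_{R,Q}^2f^\circ)\circ\tau^x$$

has the same frequency content as $f^\circ$ within $2/R$ of $Q$. Hence $\chi_{R,a}f^\circ\chi_{R,a'}=\chi_{R,a}f'\chi_{R,a'}$. By (2.2) and (2.3),

$$\|f'\|_\infty\le C\min\{\|f\|_\infty,R^{-\gamma}|f|_*\},\qquad|f'|_*\le C|f|_* .$$

So $\|f'S^u\|_R\le CR^{-\gamma}|A|_*$, and (i) and (ii) give the required bound for this part.

For $a=a'$ there remains the mean $\mathbb Ef$, multiplied by a phase and by the symbol

$$\chi(Rq)^2\,(e^{iq\cdot u}-1-iq\cdot u),\qquad q=k-K_a.$$

If $|u|\le R$, the norm $\|\cdot\|_R$ of this symbol is at most $C(|u|/R)^2$, by (ii). If $|u|>R$, we estimate its three terms separately and get $C(|u|/R)^\gamma$. In both cases the norm is at most $CR^{-\gamma}|u|^\gamma$. ∎

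### B.2 Substitutions

The link between ergodic averages and the eigenvalues of a substitution is classical; see for instance [26]. We need it below the size of the boundary term, and uniformly in the range of the observable.

**Proof of Proposition 3.1.** Write $\mathsf A_R=\mathsf A_{R,0}$. Choose $\gamma_0\in(1,2)$ with $\theta<n^{2-\gamma_0}$. Every $\omega\in\Omega$ is a translate of $\varrho(\omega')$ for some $\omega'\in\Omega$. Iterating, we obtain nested partitions of $\mathbb Z^2$ into *$j$-tiles* of side $n^j$, each labelled by a letter.

Call a function $F$ on $\mathbb Z^2$ *$j$-adapted* if its restriction to each $j$-tile is determined, by a fixed rule, by the $2\times2$ pattern of labels having that tile at its lower left corner. For $l\ge j$, let $F_l$ be the function obtained by averaging $F$ over each $l$-tile. It is $l$-adapted, and its rule is obtained from that of $F_j$ by applying $(n^{-2}\mathcal M)^{l-j}$. So there is a constant $\bar F$, depending only on the rule, such that

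$$\|F_l-\bar F\|_\infty\le Cn^{-\gamma_0(l-j)}\|F\|_\infty .$$

We use the decomposition

$$F-\bar F=(F-F_j)+\sum_{l\ge j}(F_l-F_{l+1}). \tag{B.1}$$

Its terms are functions $\varphi_l$, $l\ge j$, where $\varphi_l$ is $l$-adapted, has zero sum on every $l$-tile, and satisfies $\|\varphi_l\|_\infty\le Cn^{-\gamma_0(l-j)}\|F\|_\infty$.

*One average.* Only the tiles cut by the boundary of the box contribute, so $\|\mathsf A_R\varphi_l\|_\infty\le C(n^l/R)\|\varphi_l\|_\infty$. Since $\gamma_0>1$, summing over $l$ gives

$$\|\mathsf A_RF-\bar F\|_\infty\le C\,\frac{n^j}R\,\|F\|_\infty . \tag{B.2}$$

*Two averages.* On each $l$-tile, let $r(x_2)$ be the mean of $\varphi_l$ on the row $x_2$. Let $F^1$ be the partial sums of $\varphi_l-r$ along the rows, and $F^2$ the partial sums of $r$ along the columns. These vanish on the last column and on the last row of the tile, respectively. Therefore, on all of $\mathbb Z^2$,

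$$\varphi_l=\nabla_1F^1+\nabla_2F^2,\qquad\nabla_iF(x)=F(x)-F(x-e_i).$$

The $F^i$ are $l$-adapted and bounded by $2n^l\|\varphi_l\|_\infty$. For any function $F'$ and any constant $c$, we have $\|\mathsf A_R\nabla_iF'\|_\infty\le2\|F'-c\|_\infty/R$. Apply this to $F'=\mathsf A_RF^i$ and use (B.2). The result is

$$\|\mathsf A_R^2\varphi_l\|_\infty\le C\min\{1,(n^l/R)^2\}\,\|\varphi_l\|_\infty .$$

Since $\gamma_0<2$, summing (B.1) gives $\|\mathsf A_R^2F-\bar F\|_\infty\le C(n^j/R)^{\gamma_0}\|F\|_\infty$.

Now let $f$ depend only on the letters in $[-r,r]^2$. A translate of $x\mapsto f(\tau^x\omega)$ is then $j$-adapted, with $n^j\le Cr$ and with a rule independent of $\omega$. By (B.2), its constant is $\mathbb Ef$. Thus

$$\|\mathsf A_R^2f-\mathbb Ef\|_\infty\le C\min\{1,(r/R)^{\gamma_0}\}\,\|f\|_\infty . \tag{B.3}$$

*The space $\mathscr B$.* Fix $\gamma\in(1,\gamma_0)$. Let $\operatorname{osc}_rf$ be the supremum of $|f(\omega)-f(\omega')|$ over configurations that agree on $[-r,r]^2$. Set

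$$|f|_*=\|f\|_\infty+\sup_{r\ge1}r^\gamma\operatorname{osc}_rf .$$

The product bound in (2.2) is Leibniz's rule for oscillations. The translation bound follows by treating $r\le2|x|$ and $r>2|x|$ separately.

Write $f$ as a telescopic sum of functions of range $2^l$ and size at most $C2^{-l\gamma}|f|_*$. Then (B.3) gives $\|\mathsf A_R^2f-\mathbb Ef\|_\infty\le CR^{-\gamma}|f|_*$. This also bounds $r^\gamma\operatorname{osc}_r(\mathsf A_R^2f)$ by $C|f|_*$ for $r\le4R$. For $r>4R$ we use $\operatorname{osc}_r(\mathsf A_R^2f)\le\operatorname{osc}_{r-2R}f$. This proves (2.3). ∎

**Proof of Proposition 3.2.** Suppose that such a $\Psi$ exists. Let $L=n^j$. Take $\omega,\omega'\in\Omega$ equal to $\varrho^j(0)$ and $\varrho^j(1)$ on $[0,L)^2$, and let $\psi,\psi'$ be the corresponding solutions. In this square, $\omega'-\omega$ is the indicator function of a set $\mathsf S\subset[L/n,L-L/n)^2$ of $h^j$ points.

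Choose $\varphi_0\in C_c^\infty((0,1)^2)$ equal to $1$ in a neighbourhood of $[1/n,1-1/n]^2$, and put $\varphi(x)=\varphi_0(x/L)$. Pair the equation for $\psi'$ with $\varphi\psi$, and the equation for $\psi$ with $\varphi\psi'$. Subtracting, we get

$$\eta\sum_{x\in\mathsf S}\psi'(x)^\dagger\mathsf v\,\psi(x)=-\langle\psi',[H^0(m),\varphi]\psi\rangle .$$

If $\delta$ is small, the left-hand side has modulus at least $c|\eta|h^j\ge c|\eta|L$.

With $H^0(m)=\sum_uf_uS^u$, Taylor's formula shows that the right-hand side is

$$-\frac1L\sum_x\nabla\varphi_0(x/L)\cdot\sum_uu\,\psi'(x)^\dagger f_u\,\psi(x+u)+O(1).$$

Around each $x$ that contributes, $\omega$ and $\omega'$ agree on a ball of radius $cL$. By continuity of $\Psi$, we may replace $\psi'$ by $\psi$, with a total error $o(L)$. The inner sum then becomes a fixed continuous function of $\tau^x\omega$. By unique ergodicity and $\int\nabla\varphi_0=0$, the whole expression is $o(L)$. For large $j$ this is a contradiction. ∎
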